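\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}

\title[Photon statistics of saturated amplified spontaneous emission]{Exact photon statistics of saturated amplified spontaneous emission and guaranteed bunching from high-power tapered superluminescent diodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much photon bunching survives when thermal light is amplified to high power, using the standard travelling-wave rate equations without linearization. A uniform amplifier is solved exactly for any seed spectrum, gain and carrier lifetime. Its output obeys $g^{(n)}(0)\ge n!\,(1-x)^{n(n-1)}$, where $x$ is at most half the energy extracted per coherence time in units of the saturation energy. The exponent is optimal. For deep saturation we obtain the complete intensity distribution and, for a Lorentzian seed, a closed one-parameter curve for $g^{(2)}(0)$. For such a seed we also prove a lower bound that allows for an arbitrary taper, internal loss and gain compression. With representative parameters it guarantees $g^{(2)}(0)>1.94$ at 1\,W for a tapered device and $g^{(2)}(0)>1.96$ at 4\,W for a wide uniform one. The value reported for a tapered superluminescent diode is 1.67 at 420\,mW. We show that such a value does not imply a coherent admixture. The work is theoretical throughout.
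\end{abstract}

\noindent{\it Keywords}: Photon bunching, amplified spontaneous emission, gain saturation, tapered amplifiers

\maketitle

\section*{Introduction}
\noindent
Ghost imaging \cite{Gatti} and the enhancement of two-photon excited fluorescence \cite{Jechow} both make use of the intensity fluctuations of thermal light. They call for a bright single-mode source whose degree of second-order coherence (DSOC) is close to $g^{(2)}(0)=2$. Such light can be synthesized from a laser with cascaded interferometers \cite{Yeo} or generated as amplified spontaneous emission (ASE) in fibers \cite{Valero}. The most compact source is the superluminescent diode (SLD).

The bunching of an SLD can weaken as its output grows. Blazek and Els\"a{\ss}er observed $g^{(2)}(0)=1.33$ in a cooled quantum dot device \cite{Blazek}. Kiethe, Heuer and Jechow examined a free running tapered amplifier (TA) SLD and found a decrease from 1.96 at low power to 1.67 at 420\,mW \cite{Kiethe}. They converted this value into a thermal fraction of about 40\,\% with the model of Lachs \cite{Lachs}, and they suggested that an optimized device might remain thermal at higher power.

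Gain saturation is a known cause of such a decrease. It is used to quieten spectrum-sliced sources \cite{Zhao,McCoy}, and Hansmann et al.\ invoked it to explain the quantum dot experiment \cite{Hansmann}. Simulations by Doronin et al.\ indicate that individual frequency components of saturated ASE nevertheless keep $g^{(2)}(0)\approx2$ \cite{Doronin}. Bunching was also found to be largely preserved in erbium-doped amplifiers \cite{Koh}. The treatments that we know of for a gain medium with memory are numerical or approximate \cite{McCoy,Bilenca,GN}. To our knowledge neither an exact solution for thermal input nor a proven bound on the loss of bunching has been given.

Here we provide both. Firstly we solve the uniform amplifier and bound the coherence functions of all orders. Secondly we derive the intensity distribution in deep saturation, which plays the role for ASE that Risken's distribution \cite{Risken} plays for a laser at threshold. Thirdly we treat tapered devices with loss and gain compression. Within the model, this confirms the suggestion of \cite{Kiethe} and turns it into a quantitative design rule.

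\section*{Theoretical model}
A single transverse mode travels through an amplifier $0\le z\le L$. In retarded time $t$ its power $P$ obeys the rate equations of Agrawal and Olsson \cite{Agrawal}, supplemented by instantaneous gain compression (see e.g.\ \cite{Mecozzi}):
\begin{equation}\label{model}
\partial_zP=(g-\alpha)P,\qquad
\partial_tg_N=\frac{g_0-g_N}{\tau}-gX,\qquad
g=\frac{g_N}{1+\theta X}.
\end{equation}
Here $X=P/W$, and $W(z)$ is the saturation energy, which is proportional to the mode area. The gain provided by the carriers is $g_N$, its unsaturated value $g_0(z)\ge0$ is bounded, $\alpha(z)\ge0$ is the internal loss and $\tau$ is the carrier lifetime. The time $\theta\ge0$ measures the compression. Linewidth enhancement acts only on the phase and does not enter (\ref{model}).

The amplifier is seeded with unsaturated ASE of power $P(0,t)=\bar P_{in}J(t)$, where bars and angle brackets denote averages. We have $J=|A|^2$, where $A$ is a stationary circular Gaussian field with $\langle J\rangle=1$ and a continuous first-order coherence function $\gamma(s)$. Thus $\langle J^n\rangle=n!$. The coherence time is $\tau_c=\int_{-\infty}^\infty|\gamma|^2ds$.

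We put $h(z,t)=\int_0^zg\,dz'$ and $c(z)=\bar P_{in}\exp(-\int_0^z\alpha\,dz')/W(z)$, so that $X=cJe^{h}$. Further,
\begin{equation}
\fl h_0=\int_0^Lg_0\,dz,\quad H=\int_0^Lg_N\,dz,\quad B=\int_0^LgX\,dz,\quad G=e^{h(L)},\quad N=e^H.
\end{equation}
The quantity $B$ is the rate at which the light depletes the gain, and $G=Ne^{-\theta B}$ by (\ref{model}). We want to find
\begin{equation}
g^{(n)}(0)=\frac{\langle J^nG^n\rangle}{\langle JG\rangle^n},\qquad n\ge2 .
\end{equation}

The steady state is well defined. The carrier equation has the bounded solution
\[
g_N(z,t)=\frac{g_0}{\tau}\int_0^\infty\exp\Big(-\frac s\tau-\int_{t-s}^t\frac{X\,dt'}{1+\theta X}\Big)ds .
\]
Since $ue^{-u}\le1$, a change of $h(z,\cdot)$ by at most $\delta$ changes $g_N$ by at most $g_0\delta$ and $g$ by at most $2g_0\delta$. Hence $\partial_zh=g$ is a Lipschitz equation for a bounded function of $t$. Its unique solution is causal and stationary, with $0\le g\le g_N\le g_0$.

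We will use four general facts. The first follows from $\dot H=(h_0-H)/\tau-B$. Stationarity gives $\langle N^kB\rangle=\langle N^k(h_0-H)\rangle/\tau$ for $k\ge0$. An increasing and a decreasing function of $H$ have non-positive covariance (Chebyshev's inequality), so
\begin{equation}\label{cheb}
\langle N^kB\rangle\le\bar B\,\langle N^k\rangle,\qquad \bar B\le h_0/\tau .
\end{equation}

The second concerns the moments $S_k=\langle J^kG\rangle$. H\"older's inequality gives $S_n^n\le\langle J^nG^n\rangle\,(n!)^{n-1}$, that is,
\begin{equation}\label{holder}
g^{(n)}(0)\ge n!\,\Big(\frac{S_n}{n!\,S_1}\Big)^n .
\end{equation}

The third is the determinant formula for quadratic forms of Gaussian noise, which goes back to Kac and Siegert \cite{Kac}. Write $A(-s)=e_s^\dagger\xi$, with unit vectors $e_s$ and a standard circular Gaussian vector $\xi$, so that $|e_0^\dagger e_s|=|\gamma(s)|$. For integrable $Z\ge0$ let
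\[
Q_Z=\int_0^\infty Z(s)J(-s)\,ds=\xi^\dagger\Gamma_Z\xi,\qquad \Gamma_Z=\int_0^\infty Z(s)\,e_se_s^\dagger\,ds .
\]
Under the weight $e^{-Q_Z}$ the vector $\xi$ remains Gaussian, with covariance $(1+\Gamma_Z)^{-1}$. With $J=J(0)$ this yields
\begin{equation}\label{gauss}
\fl \langle J^ne^{-Q_Z}\rangle=\frac{n!\,K_Z^n}{D_Z},\qquad D_Z=\det(1+\Gamma_Z),\qquad K_Z=e_0^\dagger(1+\Gamma_Z)^{-1}e_0\le1 .
\end{equation}
The Cauchy--Schwarz inequality gives $1\le K_Z\,e_0^\dagger(1+\Gamma_Z)e_0$, and therefore
\begin{equation}\label{K}
1-K_Z\le K_Z\int_0^\infty Z(s)|\gamma(s)|^2ds .
\end{equation}

The fourth applies to a Lorentzian seed, $|\gamma(s)|=e^{-|s|/\tau_c}$. Then $J$ is a diffusion process with generator $\kappa[J\partial_J^2+(1-J)\partial_J]$, where $\kappa=2/\tau_c$. Let $f$ be a smooth function of $J$ and of the state of the medium, with polynomial growth. Let $\mathcal{D}f(J')$ be the rate at which the actual motion of the medium changes $f$ when the first argument is held at $J'$. It\^o's formula for the stationary process $\int_0^Jf\,dJ'$ gives
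\begin{equation}\label{ito}
\langle Jf\rangle=\langle f+J\partial_Jf\rangle+\frac1\kappa\Big\langle\int_0^J\mathcal{D}f(J')\,dJ'\Big\rangle .
\end{equation}

\section*{Theoretical results}
We begin with a uniform amplifier, for which $W$ is constant and $\alpha=\theta=0$. Then $c$ is constant, $N=G$, and $h=h(L,t)$ obeys
\begin{equation}\label{AO}
\dot h=\frac{h_0-h}{\tau}-B,\qquad B=cJ(G-1)=\frac{P_{out}-P_{in}}{W}.
\end{equation}
The relevant measure of saturation turns out to be
\begin{equation}\label{x}
x=\bar BT\le\frac{(\bar P_{out}-\bar P_{in})\,\tau_c}{2W},\qquad T=\int_0^\infty|\gamma(s)|^2e^{-s/\tau}ds .
\end{equation}

\medskip\noindent{\bf Theorem 1 (uniform amplifier).} {\it There is a positive measure $\pi_1$ of mass $e^{h_0}$ on non-negative step functions $Z$, independent of the waveform $J$, such that the gain at $t=0$ is $G=\int e^{-Q_Z}\pi_1(dZ)$. If $\pi_k$ is its $k$-fold convolution, then for every seed spectrum
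\begin{equation}\label{exact}
\langle J^nG^k\rangle=n!\int\frac{K_Z^n}{D_Z}\,\pi_k(dZ).
\end{equation}
For every gain and carrier lifetime,
\begin{equation}\label{main1}
n!\,(1-x)^{n(n-1)}\le g^{(n)}(0)\le\frac{n!}{\prod_{k=1}^{n-1}(1-kx)} .
\end{equation}
The lower bound holds for $x\le1$ and the upper bound for $(n-1)x<1$.}

\medskip\noindent{\it Proof.} Put $v=1-1/G$. Equation (\ref{AO}) becomes
\begin{equation}\label{v1}
\dot v=(1-v)\frac{h_0-h}{\tau}-cJv,\qquad h=-\ln(1-v).
\end{equation}
Expanding the logarithm gives $\dot v=-(\Lambda+cJ)v+\Psi(v)$ with
\[
\Lambda=\frac{h_0+1}{\tau},\qquad \Psi(v)=\frac1\tau\Big[h_0+\sum_{k\ge2}\frac{v^k}{k(k-1)}\Big].
\]
The essential point is that all coefficients of $\Psi$ are non-negative. In integral form,
\begin{equation}\label{v2}
v(t)=\int_0^\infty\exp\Big(-\Lambda s-c\int_{t-s}^tJ\,dt'\Big)\Psi\big(v(t-s)\big)\,ds .
\end{equation}
The right-hand side maps functions with values in $[0,1-e^{-h_0}]$ to such functions. It is a contraction because $0\le\Psi'=h/\tau\le h_0/\tau<\Lambda$.

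Call a functional of $J$ a mixture if it has the form $\int e^{-Q_Z}\pi(dZ)$ with a finite positive measure $\pi$. Products of mixtures are mixtures, since their functions $Z$ add. So are series of mixtures with positive coefficients and finite total mass. The integration in (\ref{v2}) also preserves mixtures: it delays $Z$ by $s$ and inserts the value $c$ on $[0,s)$.

Now iterate (\ref{v2}) from $v_0=0$. The first iterate $v_1$ is a mixture. The difference $\Psi(v_j)-\Psi(v_{j-1})$ is a series in $v_{j-1}$ and $v_j-v_{j-1}$ with non-negative coefficients. By induction each $v_{j+1}-v_j$ is a mixture. Hence so are $v$ and $G=\sum_{k\ge0}v^k$. Their masses are their values at $J=0$, namely $1-e^{-h_0}$ and $e^{h_0}$. Equation (\ref{exact}) now follows from (\ref{gauss}).

To obtain the bounds we add $\eta|\gamma(s)|^2$ to $J(-s)$ for all $s>0$ and differentiate at $\eta=0^+$. The response $w=-\partial_\eta v$ is the bounded solution of
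\[
\dot w=-(\Lambda-h/\tau+cJ)\,w+c\,|\gamma(-t)|^2v .
\]
We have $\Lambda-h/\tau\ge1/\tau$. Moreover, (\ref{v1}) implies $v(-s)\exp(-c\int_{-s}^0J\,dt')\le v(0)$. Therefore $w(0)\le cTv(0)$ and
\[
-\partial_\eta G^k=kG^{k+1}w\le kcT\,G^k(G-1).
\]
The mixture representation gives the same derivative as $\int(\int Z|\gamma|^2ds)\,e^{-Q_Z}\pi_k(dZ)$. Using (\ref{exact}), (\ref{K}) and (\ref{cheb}) in turn, we find
\begin{eqnarray}
\langle G^k\rangle-\langle JG^k\rangle&=&\int\frac{1-K_Z}{D_Z}\,\pi_k(dZ)\le\langle J\,(-\partial_\eta G^k)\rangle\nonumber\\
&\le& kT\langle G^kB\rangle\le kx\langle G^k\rangle .\label{key}
\end{eqnarray}
In particular $S_1\ge(1-x)S_0$. Jensen's inequality applied to (\ref{exact}) with $k=1$ gives $S_n\ge n!\,S_1^n/S_0^{n-1}$. Inserting this into (\ref{holder}) proves the lower bound.

For the upper bound, (\ref{exact}) and $K_Z\le1$ give $\langle J^nG^n\rangle\le n!\langle JG^n\rangle$. By (\ref{AO}), (\ref{cheb}) and (\ref{key}),
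\[
c\langle JG^{k+1}\rangle=c\langle JG^k\rangle+\langle G^kB\rangle\le\frac{c+\bar B}{1-kx}\,\langle JG^k\rangle .
\]
Since $c+\bar B=cS_1$, iteration over $k=1,\dots,n-1$ completes the proof. $\square$

\medskip
The iteration of (\ref{v2}) is a sum over the family trees of a branching process, with $Z/c$ the size of the population. Representing a nonlinear equation in this way is an idea familiar from McKean's work on diffusion equations \cite{McKean}.

The exponent in the lower bound cannot be reduced. For a weak seed, the general model (\ref{model}) gives
\[
h(L,t)=h_0-\bar B\Big[\theta J(t)+\int_0^\infty e^{-s/\tau}J(t-s)\,ds\Big]+O(\bar P_{in}^2).
\]
With the Gaussian moment $\langle J(t)^nJ(t-s)\rangle=n!\,(1+n|\gamma(s)|^2)$ this leads to
\begin{equation}\label{weak}
g^{(n)}(0)=n!\,[1-n(n-1)\bar B(\theta+T)]+O(\bar P_{in}^2).
\end{equation}
For $\theta=0$ this coincides with the lower bound in (\ref{main1}) to first order, for every $n$ and every spectrum.

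We turn to deep saturation, where $G\gg1$ and $\bar P_{out}\gg W/\tau$. In this regime one replaces $G-1$ by $G$ in (\ref{AO}) and the pump term $(h_0-h)/\tau$ by its mean $R$. The next theorem is exact for the resulting equation $\dot h=R-cJG$, in which $R=\bar P_{out}/W$. As in the theory of pulse amplification \cite{Frantz}, the inverse gain $U=R/(cG)$ obeys a linear equation, $\dot U=R(J-U)$. The normalized output power is therefore
\begin{equation}
Y=\frac{P_{out}}{\bar P_{out}}=\frac JU,\qquad U=Q_Z\quad\mbox{with}\quad Z(s)=Re^{-Rs}.
\end{equation}
Let $\lambda_k$ be the eigenvalues of this $\Gamma_Z$ and put $D(\sigma)=\prod_k(1+\sigma\lambda_k)$. Taking traces gives $\sum_k\lambda_k=1$ and
\[
\mu:=\sum_k\lambda_k^2=R\int_0^\infty e^{-Rs}|\gamma(s)|^2ds\le\frac{\bar P_{out}\tau_c}{2W}.
\]

\medskip\noindent{\bf Theorem 2 (deep saturation).} {\it For every seed spectrum the distribution of $Y$ is given in parametric form by
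\begin{equation}\label{law}
\int_p^\infty{\rm Prob}(Y>p')\,dp'=\frac1{D(\sigma)},\qquad p=\frac{\sigma D'(\sigma)}{D(\sigma)},\qquad\sigma\ge0 .
\end{equation}
Its moments satisfy
\begin{equation}\label{main2}
\frac{n!}{\prod_{k=1}^{n-1}(1+k\mu)}\le g^{(n)}(0)<n! ,
\end{equation}
with equality on the left when the nonzero $\lambda_k$ are all equal. For a Lorentzian seed,
\begin{equation}\label{curve}
g^{(2)}(0)=1-M+\int_0^\infty\frac{d\zeta}{{}_0F_1(;M;\zeta)},\qquad M=\frac{2W}{\bar P_{out}\tau_c},
\end{equation}
where ${}_0F_1(;M;\zeta)=\Gamma(M)\,\zeta^{(1-M)/2}I_{M-1}(2\sqrt\zeta)$ and $I_{M-1}$ is the modified Bessel function.}

\medskip\noindent{\it Proof.} By (\ref{gauss}), $\langle J^ne^{-\sigma U}\rangle=n!\,K^n/D$ with $K=K_{\sigma Z}$. Stationarity of $e^{-\sigma U}$ gives $\langle(J-U)e^{-\sigma U}\rangle=0$. As $\langle Ue^{-\sigma U}\rangle=D'/D^2$, this fixes $K=D'/D$. We write $U^{-n}=\int_0^\infty\sigma^{n-1}e^{-\sigma U}d\sigma/(n-1)!$ and use $u=\ln D(\sigma)$ as the integration variable. For $n\ge1$ this gives
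\begin{equation}\label{mom}
\fl\langle Y^n\rangle=n\int_0^\infty p(u)^{n-1}e^{-u}du,\qquad p=\sum_kp_k,\qquad p_k=\frac{\sigma\lambda_k}{1+\sigma\lambda_k}.
\end{equation}
Differentiation shows that $dp/du=1-\sum_kp_k^2/p$, which lies strictly between 0 and 1. So $p$ is increasing and $p<u$, which proves the upper bound.

By (\ref{mom}), the probability density ${\rm Prob}(Y>p)$ on $p>0$ has the same moments as $p(u)$ with $u$ exponentially distributed. These moments grow at most factorially and so determine the distribution. This proves (\ref{law}).

Next, write $p_k=\lambda_kf_k$ with $f_k=\sigma/(1+\sigma\lambda_k)$. As functions of $\lambda_k$, the $p_k$ increase and the $f_k$ decrease. Two applications of Chebyshev's inequality with the weights $\lambda_k$ give
\[
\sum_kp_k^2=\sum_k\lambda_kp_kf_k\le p\sum_k\lambda_k^2f_k\le\mu p^2 .
\]
Hence $dp/du\ge1-\mu p$ and $p\ge(1-e^{-\mu u})/\mu$, with equality for equal eigenvalues. Inserting this into (\ref{mom}) yields a beta integral whose value is the lower bound.

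For a Lorentzian seed we apply (\ref{ito}) to $f=e^{-\sigma U}$, for which $\mathcal{D}f=-\sigma R(J-U)f$. The moments found above give
\[
\langle J(J-U)f\rangle=\frac{2D'^2}{D^3}+\Big(\frac{D'}{D^2}\Big)'=\frac{D''}{D^2}.
\]
Equation (\ref{ito}) thus reads $\sigma D''+MD'-MD=0$. Its entire solution with $D(0)=1$ is ${}_0F_1(;M;M\sigma)$. An integration by parts gives
\[
\fl g^{(2)}(0)=2\int_0^\infty\frac{\sigma D'^2}{D^3}\,d\sigma=\int_0^\infty\frac{(\sigma D')'}{D^2}\,d\sigma=\int_0^\infty\frac{(1-M)D'+MD}{D^2}\,d\sigma ,
\]
which is (\ref{curve}). $\square$

\medskip
The curve (\ref{curve}) is continuous. It tends to 1 as $M\to0$, by dominated convergence, and to 2 as $M\to\infty$, by (\ref{main2}). At $M=1/2$ it equals $1/2$ plus Catalan's constant, or 1.416. At $M=3/2$ it equals $\frac74\zeta(3)-\frac12=1.604$, with $\zeta(3)$ Ap\'ery's constant. The lower bound in (\ref{main2}) is approached by seeds made of $1/\mu$ equally strong, narrow and widely separated lines.

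Finally we return to the full model (\ref{model}). Let $W(z)$ be continuous, piecewise smooth and non-decreasing, so that $c'(z)\le0$. This includes a ridge waveguide followed by a taper. Define
\begin{equation}\label{beta}
\fl\beta=\bar B+c(0)=\frac{\bar P(L)}{W(L)}+\int_0^L\frac{\bar P}{W}\Big(\alpha+\frac{W'}{W}\Big)dz,\qquad\epsilon=\frac{h_0\tau_c}{2\tau}.
\end{equation}
The second form of $\beta$ follows from $gP=\partial_zP+\alpha P$ by partial integration.

\medskip\noindent{\bf Theorem 3 (tapered amplifier).} {\it Let the seed be Lorentzian, let $2n\epsilon<1$, and suppose that
\begin{equation}\label{y}
y=\frac{\beta\,(\theta+\frac34\tau_c)}{1-2n\epsilon}\le\frac1{n+1}.
\end{equation}
Then, for any such taper, any pump profile and any loss profile,
\begin{equation}\label{main3}
g^{(n)}(0)\ge n!\,\Big[1-\frac{(n-1)\,y}{1-2y}\Big]^n .
\end{equation}}

\noindent{\it Proof.} Regard $h(z)$ as a function of the present value of $J$ and of the profile $g_N$. Linearizing $\partial_zh=g_N/(1+\theta cJe^h)$ gives
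\[
\partial_z\delta h=\frac{\delta g_N}{1+\theta X}-q\,(\delta h+\delta\ln J),\qquad 0\le q=\frac{\theta gX}{1+\theta X}\le\theta gX .
\]
Hence $J\partial_Jh(z)=\exp(-\int_0^zq\,dz')-1$, and the functional derivative $\delta h(z)/\delta g_N(z')$ lies in $[0,1]$. Since $-gX\le\partial_tg_N\le g_0/\tau$, we obtain
\begin{equation}\label{path}
-\min(1,\theta B)\le J\partial_Jh(z)\le0,\qquad -B\le\mathcal{D}h(z)\le\kappa\epsilon .
\end{equation}
The second estimate holds for every frozen argument $J'$, with $B$ taken at the actual $J$. It also holds for $H$.

A partial integration shows that
\[
b:=B+c(0)J=J\Big[c(L)e^{h(L)}+\int_0^L(-c')\,e^{h(z)}dz\Big].
\]
All weights in this expression are non-negative, which is where the shape of the taper enters. By (\ref{path}), $0\le J\partial_Jb\le b$ and $\mathcal{D}b\le\kappa\epsilon b$.

We first bound the moments $V_k=\langle J^kNb\rangle$. The factor $N$ does not depend on the present value of $J$, so (\ref{ito}) with $f=N$ gives
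\begin{equation}\label{JN}
\langle N\rangle-V_1/\kappa\le\langle JN\rangle\le\langle N\rangle/(1-\epsilon).
\end{equation}
Together with (\ref{cheb}) this implies $V_0\le\beta\langle N\rangle/(1-\epsilon)$. Now take $f=J^{k-1}Nb$ with $k\ge1$. Then $J\partial_Jf\le kf$ and $\mathcal{D}f\le2\kappa\epsilon f$. Because $b$ increases with $J$, we also have $\int_0^Jf\,dJ'\le Jf/k$. Equation (\ref{ito}) yields
\[
(1-2\epsilon/k)\,V_k\le(k+1)\,V_{k-1}.
\]
For $n\ge2$ we have $(1-\epsilon)\prod_{k=1}^n(1-2\epsilon/k)\ge1-2n\epsilon$, and therefore
\begin{equation}\label{V}
V_k\le\frac{(k+1)!\,\beta\langle N\rangle}{1-2n\epsilon},\qquad k\le n .
\end{equation}

Next take $f=J^kG$ with $1\le k\le n-1$. By (\ref{path}) and $G\le N$,
\[
J\partial_Jf\ge(k-\theta B)f,\qquad\int_0^J\mathcal{D}f\,dJ'\ge-\frac{J^{k+1}NB}{k+1}.
\]
Since $B\le b$, equation (\ref{ito}) gives
\[
S_{k+1}\ge(k+1)S_k-\theta V_k-\frac{V_{k+1}}{(k+1)\kappa}.
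\]
We divide by $(k+1)!$ and use (\ref{V}) with $(k+2)/(k+1)\le3/2$. The result is $S_{k+1}/(k+1)!\ge S_k/k!-y\langle N\rangle$, and summation gives
\[
S_n/n!\ge S_1-(n-1)\,y\langle N\rangle .
\]
Lastly, $G\ge N(1-\theta B)$ together with (\ref{JN}) and (\ref{V}) shows that
\[
S_1\ge\langle N\rangle-(\theta+1/\kappa)V_1\ge(1-2y)\langle N\rangle .
\]
Inserting the last two estimates into (\ref{holder}) proves (\ref{main3}). $\square$

\medskip
At high gain $\beta\approx\bar B$, and for $\epsilon\ll1$ and $\tau_c\ll\tau$ the bound can be compared directly with (\ref{weak}). Its leading coefficient is exact for gain compression and within a factor $3/2$ for carrier depletion.

\section*{Discussion}
We have shown that the loss of bunching in a saturated amplifier is controlled by the product of a depletion rate and a short time, namely the coherence time or the compression time. A large reduction of the mean gain does not by itself destroy thermal statistics. Equation (\ref{beta}) gives the design rule: $\bar P/W$ should be kept low wherever the mode widens or is absorbed, and not only at the output facet.

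As an illustration we assume $W(L)=2$\,nJ. This corresponds to a mode area of $1000\,\mu$m$^2$, about the size of the output waveguide in \cite{Kiethe}, and a differential gain of $10^{-15}$\,cm$^2$. We further assume $\theta=4$\,ps, $\tau=1$\,ns and $h_0\le20$. For the seed we take $\tau_c=0.33$\,ps, which is a Lorentzian of 3\,nm width at 970\,nm. Then $\epsilon\le0.0033$.

Consider first a taper with $W(L)/W(0)=100$ and $\alpha L=0.4$, operated so that $\bar P/W$ is largest at the output. At 1\,W, equation (\ref{beta}) gives $\beta\le0.5\,(1.4+\ln100)$\,ns$^{-1}$. Hence $y<0.013$ and $g^{(2)}(0)>1.94$. For a lossless uniform section of the same output area, $\beta=2$\,ns$^{-1}$ at 4\,W. Here Theorem 3 gives $g^{(2)}(0)>1.96$ and $g^{(3)}(0)>5.6$. In this second example the power is almost ten times that of \cite{Kiethe}, while the deficit $2-g^{(2)}(0)$ is more than eight times smaller.

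The results also bear on the interpretation of the measured value of 1.67. The Lachs formula assigns to it a coherent fraction $\sqrt{2-1.67}\approx57\,\%$. The same DSOC occurs on the curve (\ref{curve}) at some $M>3/2$, where the coherent fraction is zero. Indeed, the output amplitude is a square-integrable, time-invariant function of a mixing seed, and its mean vanishes by phase symmetry. Its autocorrelation therefore decays to zero, and its spectrum contains no discrete line. A coherent fraction thus cannot be inferred from the DSOC alone.

Moreover, by Theorem 3 a DSOC of 1.67 requires $y>0.073$. Suppose that carrier depletion were the only cause ($\theta=0$) and that the seed term $c(0)$ were negligible. Then (\ref{cheb}) gives $y\le1.5\epsilon/(1-4\epsilon)$. For a Lorentzian seed with the observed width of 3\,nm this forces $h_0/\tau>0.24$\,ps$^{-1}$, or $h_0>240$ for a lifetime of 1\,ns. Such a gain is unrealistic for a 4\,mm chip. This points to gain compression, or to an effect outside the model such as residual feedback, as the origin of the observed decrease.

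The numbers above follow from the model and the assumed parameters and have not been measured. The model has a flat gain spectrum, one transverse mode and no backward wave, and it includes spontaneous emission only through the seed. Keeping a single transverse mode in a wide uniform section is a practical problem that we have not addressed. Theorems 1 and 2 hold for all seed spectra, whereas Theorem 3 is proved only for a Lorentzian. A direct test would be to seed an amplifier with filtered ASE and to record the DSOC against bandwidth and power by two-photon absorption interferometry \cite{Boitier}.

\end{document}
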